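\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\x}{\mathfrak{x}}
\newcommand{\tb}{\widetilde{b}}
\newcommand{\ta}{\widetilde{\alpha}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\tr}{tr}

\title[Pole Orders and Root Multiplicities]{Pole Orders and Bernstein--Sato Multiplicities for Locally Quasi-Homogeneous Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

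\begin{document}

\begin{abstract}
We study the strong monodromy conjecture with multiplicities for locally quasi-homogeneous divisors of any dimension, over every $p$-adic field. The multiplicity of the minimal exponent as a Bernstein--Sato root is shown to equal the length of a longest chain of logarithmic strata of a certain type, and this length bounds the order of the corresponding pole. The full conjecture follows when the exponents of the strata are monotone. Neither result needs tameness. For tame divisors we also treat the other non-resonant poles, provided certain canonical volume forms on the strata are not exact, and we give a numerical test for this.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\C[x_1,\dots,x_n]$ be nonconstant and possibly non-reduced, and let $\Sigma$ be the common zero locus of $f$ and its partial derivatives. The \emph{Bernstein--Sato polynomial} $b_{f,\x}$ at $\x\in\Sigma$ is the monic polynomial of least degree satisfying a local equation
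\[
b_{f,\x}(s)f^s=Pf^{s+1},\qquad P\in\D_{\x}[s].
\]
Put $\tb_{f,\x}=b_{f,\x}/(s+1)$. Its largest root is $-\ta_\x$, where $\ta_\x$ is the \emph{minimal exponent}. We write $m_\lambda(\x)$ for the multiplicity of $-\lambda$ as a root of $\tb_{f,\x}$.

Suppose $f$ has coefficients in a $p$-adic field $K$, which we embed abstractly in $\C$. Let $q$ be the size of the residue field. For a character $\chi$ of $\mathcal{O}_K^\times$ and a locally constant, compactly supported function $\varphi$, Igusa's zeta function is
\[
\zeta(s,\chi,\varphi)=\int_{K^n}\varphi\,\chi(\mathrm{ac} f)\,|f|^s\,|dx|.
\]
Set $\widetilde\zeta=(1-q^{-1-s})\zeta$ if $\chi$ is trivial and $\widetilde\zeta=\zeta$ otherwise. For $\x\in\Sigma(K)$ and $\lambda\in\mathbb{R}$ consider the statement

\medskip
\noindent$(\mathrm{SM}_\lambda)$\quad \emph{for every $\chi$ and every $\varphi$ supported near $\x$, each pole of $\widetilde\zeta$ with real part $-\lambda$ has order at most $m_\lambda(\x)$.}
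\medskip

\noindent Taken for all $\lambda$, this gives the strong monodromy conjecture with multiplicities at $\x$: the order of a pole of $\zeta$ is at most the multiplicity of its real part in $b_{f,\x}$.

Much of the recent progress concerns the location of the poles. Davis and Yang \cite{DY} and Wu \cite{Wu} settled hyperplane arrangements, Bath and Veys \cite{BV} treated a class of homogeneous polynomials in three variables, and Budur, Shi, and Zuo \cite{BSZ} obtained roots from the log canonical modification. Esterov \cite{Est} showed that poles of order $n-1$ give roots. Saito \cite{Sai26} proved a version with multiplicities, for the topological zeta function, for certain cones over hypersurfaces with isolated singularities.

We consider \emph{locally quasi-homogeneous} $f$: at each point of $\Sigma$ there are analytic coordinates in which $f$ is a weighted homogeneous polynomial with positive weights. Such $f$ are strongly Euler-homogeneous and Saito-holonomic. These are two of the three standing hypotheses of \cite{Wal,Bath}, the third being tameness. The dimension of $\Sigma$ is arbitrary.

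Transversally to a logarithmic stratum $Z\subseteq\Sigma$, the function $f$ is homogeneous of some degree $d$ for some positive weights $w$. We say $Z$ has \emph{exponent} $\lambda$ if $(\sum w_i)/d=\lambda$ for every such choice. Write $Z>Z'$ if $Z'\subseteq\overline Z\setminus Z$. Let $\ell_\lambda(\x)$ be the largest $k\ge0$ for which there are strata
\[
Z_1>\dots>Z_k\quad\text{of exponent $\lambda$, with }\x\in\overline{Z_k}.
\]

\begin{theorem}\label{thmA}
Suppose $f$ is locally quasi-homogeneous and $\x\in\Sigma$. Then $\ta_\x$ is the least $\lambda$ with $\ell_\lambda(\x)>0$, and for $\lambda=\ta_\x$ we have
\[
m_\lambda(\x)=\ell_\lambda(\x).
\]
Moreover $(\mathrm{SM}_\lambda)$ holds for all $\lambda\le\ta_\x$, over every $p$-adic field of definition.
\end{theorem}

The case of interest is $\ta_\x>1$, that of rational singularities, where $\ta_\x$ is not the log canonical threshold. Applying the theorem at nearby points reaches further poles.

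\begin{corollary}\label{corA}
Suppose $f$ is locally quasi-homogeneous, and that whenever two strata $Z>Z'$ both have exponents, that of $Z$ is at least that of $Z'$. Then the strong monodromy conjecture with multiplicities holds for $f$, over every $p$-adic field of definition and for every character.
\end{corollary}

For other poles we attach to each pair $Z>Z'$ of strata with the same exponent a multivalued volume form on the trace of $Z$ in a slice to $Z'$. The pair is \emph{linked} if this form is not exact (Definition \ref{def-linked}).

\begin{theorem}\label{thmB}
Suppose $f$ is locally quasi-homogeneous and tame, and $\tb_{f,\x}(-\lambda+j)\neq0$ for all integers $j\neq0$. If every pair $Z>Z'$ of strata of exponent $\lambda$ with $\x\in\overline{Z'}$ is linked, then $m_\lambda(\x)\ge\ell_\lambda(\x)$ and $(\mathrm{SM}_\lambda)$ holds.

Such a pair is linked whenever each stratum $T$ with $Z>T>Z'$ admits transversal weights with $(\sum w_i)/d\ge\lambda$.
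\end{theorem}

Both theorems rest on one mechanism, Proposition \ref{prop-step}. The generator $f^s$ determines a section of the vanishing cycle module. Its monodromy weight increases along every linked pair, since otherwise semisimplicity of pure Hodge modules would provide a primitive of the volume form.

These results fall short of the conjecture with multiplicities for all tame locally quasi-homogeneous divisors. Resonant $\lambda$ are not covered in general, and Example \ref{ex-dip} shows that $m_\lambda\ge\ell_\lambda$ can fail in the presence of an unlinked pair.

Some ingredients are familiar. Bounding pole orders by chains of orbits goes back to the prehomogeneous theory \cite{KSZ}. Producing a root from a first order annihilator is Walther's approach to the $n/d$ conjecture \cite{Wal}. Non-exact multivalued forms were used to produce roots by Loeser \cite{Loe}. The weight filtration at the minimal exponent is studied in \cite{SY,DLY}, the latter for the archimedean zeta function.

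\section{Preliminaries}

We first describe the local structure of $f$ and then collect what we need about vanishing cycles. From now on $f$ is locally quasi-homogeneous.

\subsection{Slices and Exponents}\text{ }

\begin{define}
A \emph{slice} at $\x\in\Sigma$ consists of local coordinates $(y,z)$ centered at $\x$ and positive integer weights $w$ for $y=(y_1,\dots,y_c)$ such that:
\begin{enumerate}[(a)]
\item $f=g(y)$, where $g$ is a weighted homogeneous polynomial of degree $d$;
\item every logarithmic derivation of $g$ vanishes at $0\in\C^c$.
\end{enumerate}
Its \emph{ratio} is $|w|/d$, where $|w|=\sum w_i$. We put $E=\sum w_iy_i\partial_{y_i}$.
\end{define}

The values at $\x$ of the logarithmic derivations of $f$ span the tangent space of $\{y=0\}$. Thus $c=c(\x)$ is intrinsic. If $(y',z')$ is a second slice, then $y'$ restricts to coordinates on $\{z=0\}$, so the germ $g$ is unique up to isomorphism. Near $\x$ the function $c$ equals $c(\x)$ on $\{y=0\}$. It is smaller elsewhere, because $E$ does not vanish there.

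The \emph{strata} are the connected components of the level sets of $c$ on $\Sigma$. Once slices are known to exist, the strata are finitely many smooth algebraic varieties. The closure of each is a union of strata, and the germ $g$ is constant along each. The polynomial $g$ is again locally quasi-homogeneous: near $0$ restrict slices of $f$ to $\{z=0\}$, and elsewhere use homogeneity. Its strata are $\C^*$-stable, and near $0$ they are the branches of the traces of the strata of $f$.

\begin{lemma}\label{lem-slice}
Let $f$ be defined over $k\subseteq\C$ and let $\x\in\Sigma(k)$.
\begin{enumerate}[(i)]
\item Slices at $\x$ exist. Each ratio is attained by a slice with $g\in k[y]$ whose coordinates are algebraic power series over $k$.
\item Suppose the stratum of $\x$ has exponent $\lambda$. Then the Jacobians at $0$ of the automorphisms fixing the germ $g$ form a finite group. Every logarithmic derivation $\xi$ of $g$ satisfies $\tr\xi=\lambda\,(\xi g/g)(0)$, where $\tr$ is the trace of the linear part.
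\item If the stratum has no exponent, then there is no smallest ratio.
\end{enumerate}
\end{lemma}

\begin{proof}
For a nonzero series $h$ over $k$ and large $N$, take the algebraic group of automorphisms of $k[[x]]/\m^N$ preserving the line spanned by $h$. Let $G_N$ be the stable image in it of the corresponding groups of higher level. The maps $G_{N+1}\to G_N$ are surjective with unipotent kernel. Compatible maximal $k$-tori therefore give a torus $T$ acting formally. There are two characters defined over $k$: the Jacobian $\det$, and the scalar $\kappa$ by which $h$ is multiplied.

A positive weighted homogeneous structure for $h$ over $\C$ is conjugate to a cocharacter of $T$ with positive weights on $\m/\m^2$. The sum of its Galois conjugates is defined over $k$, is positive, and has the same ratio of pairings with $\det$ and $\kappa$. Linearizing it turns $h$ into a weighted homogeneous polynomial over $k$.

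Apply this to $h=f$, obtaining a polynomial $g$. Suppose a homogeneous logarithmic derivation $\xi$ of $g$ is nonzero at $0$. Then $\xi$ has negative degree, so it kills $g$ and is locally nilpotent, and we may assume $\xi y_i=1$ for some $i$. Hence $k[y]=(\ker\xi)[y_i]$, and $g$ lies in the graded polynomial ring $\ker\xi\simeq k[y]/(y_i)$. Repeating this gives a formal slice. Applying the torus argument to $h=g$ realizes any prescribed ratio over $k$. Artin approximation for the equation $f(\phi(y,z))=g(y)$ makes the coordinates algebraic. This proves (i).

Now take $h=g$. The positive cocharacters form an open cone, on which the ratio is a quotient of linear functions. This gives (iii). Under the hypothesis of (ii), the character $\det^d\kappa^{-|w|}$ is trivial on that cone, hence on $T$, hence on $G_N^\circ$. So it has finite order and zero differential, which are the two claims in (ii).
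\end{proof}

We use one known inequality for the minimal exponent. By Proposition 2.1 of \cite{CDM}, every slice at a point $\x\in\Sigma$ satisfies
\begin{equation}\label{eq-bound}
\ta_\x\le |w|/d.
\end{equation}
Recall also that $\tb_{f,\x'}$ divides $\tb_{f,\x}$ for $\x'$ near $\x$.

\subsection{The Vanishing Cycle Module}\text{ }

Let $\widetilde{\mathscr B}=\OO[\partial_t^{\pm1}]e$ be the microlocalized graph module of $f$, where $e=\delta(t-f)$, and put $s=-\partial_tt$. We have $\D[s]e\simeq\D[s]f^s$. Define
\[
G^j=\partial_t^{-j}\D[s,\partial_t^{-1}]e,\qquad F_p=\bigoplus_{j\le p}\OO\,\partial_t^je.
\]
Let $V$ be the microlocal $V$-filtration, indexed so that $s+\alpha$ is nilpotent on $\gr_V^\alpha$. Fix $\lambda\in\mathbb Q$ and set
\[
\Phi=\gr_V^\lambda\widetilde{\mathscr B},\qquad N=s+\lambda.
\]
Let $W$ be the monodromy filtration of $N$ on $\Phi$, centered at $0$. Thus
\begin{equation}\label{eq-W}
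W_{-1}\subseteq N\Phi,\qquad \ker N^{j+1}\subseteq W_j.
\end{equation}

\begin{theorem}[Saito \cite{Sai88,Sai90,Sai94}]\label{thm-saito}\text{ }
\begin{enumerate}[(i)]
\item $\tb_{f,\x}$ is the minimal polynomial of $s$ on $G^0/G^1$ at $\x$. The filtration induced by $G$ on $\Phi$ is finite, and $\gr_G^j\Phi$ is the generalized $(-\lambda)$-eigenspace of $s$ on $G^j/G^{j+1}$. It is nonzero at $\x$ exactly when $\tb_{f,\x}(-\lambda+j)=0$. Near $\x$ we have $e\in V^{\ta_\x}$.
\item Up to shifts of the filtrations, $(\Phi,F,W)$ is a direct summand of the module underlying the mixed Hodge module of vanishing cycles. In particular each $\gr^W_j\Phi$ is a semisimple $\D$-module, and $N\Phi\cap F_p\Phi=N(F_{p-1}\Phi)$.
\end{enumerate}
\end{theorem}

These constructions are compatible with analytic coordinate changes and with adjoining variables on which $f$ does not depend. So they may be computed on a slice.

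Choose $a(s)\in\C[s]$ divisible by a high power of $s+\alpha$ for each jump $\alpha$ of $V$ in $(0,\lambda)$, and congruent to $1$ modulo a high power of $s+\lambda$. Then $a(s)e\in V^\lambda$. Its class
\[
u\in G^0\Phi
\]
does not depend on $a$. Every logarithmic derivation satisfies $\xi u=(\xi f/f)\,su$. In particular, on a slice,
\begin{equation}\label{eq-euler}
Eu=d\,su,
\end{equation}
and so $\D[s]u=\D u$.

If no $-\lambda+j$ with $j\ge1$ is a root of $\tb_{f,\x}$, then $G^1\Phi=0$ at $\x$. In that case
\begin{equation}\label{eq-mult}
m_\lambda(\x)=\min\{m\ge0\mid N^mu=0\text{ at }\x\}.
\end{equation}

Finally, let $J=(f,\partial_1f,\dots,\partial_nf)$. The identities $\partial_ie=-(\partial_if)\partial_te$ and $se=-f\partial_te$ give $\partial_t^{-1}\D[s]e=\OO\partial_t^{-1}e\oplus\D[s]Je$. Iterating, $G^1=F_{-1}\oplus\D[s]Je$ and $G^0=F_{-1}\oplus\D[s]e$. Therefore
\begin{equation}\label{eq-present}
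G^0/G^1\simeq\D[s]/(\ann_{\D[s]}f^s+\D[s]J).
\end{equation}

\section{Results on Poles and Roots}

We show that $\ell_\lambda$ is always an upper bound for pole orders. We then give conditions making it a lower bound for root multiplicities.

\subsection{Bounding the Order of a Pole}\text{ }

\begin{proposition}\label{prop-padic}
Let $f$ be defined over a $p$-adic field $K$ and let $\x\in K^n$. If $\varphi$ is supported near $\x$, then the poles of $\widetilde\zeta(s,\chi,\varphi)$ with real part $-\lambda$ have order at most $\ell_\lambda(\x)$.
\end{proposition}

\begin{proof}
If $\x\notin\Sigma$, then $\widetilde\zeta$ is entire. For $\x\in\Sigma$ we induct on $c(\x)$.

By Lemma \ref{lem-slice} there is a $K$-analytic slice at $\x$. We choose it with ratio different from $\lambda$, unless the stratum of $\x$ has exponent $\lambda$. Work in a polydisc on which the Jacobian of the coordinate change has constant absolute value, and which meets no stratum closure that misses $\x$.

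Let $\pi$ be the uniformizer defining $\mathrm{ac}$, and put
\[
\varphi'(y,z)=\varphi(y,z)-\varphi(\pi^{-w_1}y_1,\dots,\pi^{-w_c}y_c,z).
\]
Changing variables gives
\[
(1-q^{-|w|-ds})\,\widetilde\zeta(s,\chi,\varphi)=\widetilde\zeta(s,\chi,\varphi').
\]
The support of $\varphi'$ misses $\{y=0\}$. By a partition of unity and induction, the orders on the right are bounded by the length of a longest chain of strata of exponent $\lambda$ lying strictly above the stratum of $\x$. The factor on the left has simple zeros, all with real part $-|w|/d$. The bound follows.
\end{proof}

\subsection{Volume Forms on Strata}\text{ }

Let $Z>Z'$ have exponent $\lambda$, and let $g\in\C[x_1,\dots,x_c]$ be a slice polynomial for $Z'$. Let $S\subseteq\C^c$ be a stratum of $g$ corresponding to a branch of $Z$.

Fix a slice polynomial $h$ for $Z$. Near each point of $S$ there are coordinates $(y,z)$ with $g=h(y_1,\dots,y_r)$ and $S=\{y=0\}$. Consider the section
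\[
\beta=[1/(y_1\cdots y_r)]
\]
of $\mathscr B_S=\mathscr H^r_{[S]}(\OO)$. By Lemma \ref{lem-slice}(ii), another choice of coordinates multiplies $\beta$ by an element of a fixed finite group of roots of unity. So
\[
\omega_S=\operatorname{Res}_S(\beta\,dx_1\wedge\dots\wedge dx_c)
\]
is a nowhere vanishing top form on $S$, with values in a rank one local system $L$ of finite order.

\begin{define}\label{def-linked}
The pair $Z>Z'$ is \emph{linked} if, for some such $g$ and $S$, the class of $\omega_S$ in $H^{\dim S}(S,L)$ is nonzero.
\end{define}

\begin{lemma}\label{lem-linked}
Let $Z>Z'$ have exponent $\lambda$. Suppose every stratum $T$ with $Z>T>Z'$ has a slice of ratio at least $\lambda$. Then the pair is linked.
\end{lemma}

\begin{proof}
We show that $\omega=\omega_S$ has logarithmic poles.

Take a slice at a point of $\partial S=\overline S\setminus S$, with weights $w$ and degree $d$, and let $\sigma_t$ be the weighted scaling by $t>0$. The volume form of the slice coordinates differs from $dx$ by a unit, so for local estimates we may use it to define $\omega$. If $y$ are coordinates with $g=h(y)$, then $h(y\circ\sigma_t)=t^dg$. Rescaling $y\circ\sigma_t$ with the weights of $h$, whose ratio is $\lambda$, shows that
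\begin{equation}\label{eq-scale}
\sigma_t^*|\omega|^2=t^{2(|w|-\lambda d)}|\omega|^2.
\end{equation}

Let $\rho=\sum|p_i|^2$, where the $p_i$ generate the ideal of $\partial S$. We claim that for every $\epsilon>0$ the measure $\rho^\epsilon|\omega|^2$ has finite mass near each point $p\in\overline S$. This is clear for $p\in S$. For $p\in\partial S$ we induct on $c(p)$.

Choose a slice $(y,z)$ at $p$ of ratio at least $\lambda$. One exists by hypothesis if $p\neq0$, and because $Z'$ has exponent $\lambda$ if $p=0$. Locally, the ideal of $\partial S$ is generated by weighted homogeneous polynomials in $y$ of positive degree. Changing generators alters $\rho$ only by bounded factors, so we may assume $\rho\circ\sigma_{1/2}\le\rho/4$. For a small polydisc $U$, the shell $U\setminus\sigma_{1/2}U$ has compact closure disjoint from $\{y=0\}$. By induction it has finite mass. By \eqref{eq-scale} its successive contractions have masses bounded by a convergent geometric series. They cover $S\cap U$, which proves the claim.

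The measure $|\omega|^2$ is invariant under the global scaling of $\C^c$, by \eqref{eq-scale} at the origin. Summing over expanding shells, for a fixed large $M$ we get
\[
\int_S\bigl(\rho\,(1+\|x\|^2)^{-M}\bigr)^\epsilon|\omega|^2<\infty\qquad\text{for all }\epsilon>0.
\]

Let $\widetilde S\to S$ be a finite \'etale cover trivializing $L$, and let $Y$ be a smooth projective compactification of $\widetilde S$ with normal crossing boundary. Near a general point of a boundary component $\{v=0\}$, the function $\rho\,(1+\|x\|^2)^{-M}$ is bounded below by a constant times a power of $|v|$. Hence $|v|^\epsilon\omega$ is square integrable there for all $\epsilon>0$. So $\omega$ has at most a simple pole along $\{v=0\}$.

Thus $\omega$ is a nonzero logarithmic top form on $Y$. Such a form has nonzero class in $H^\bullet(\widetilde S,\C)$, by Corollaries 3.2.13 and 3.2.14 of \cite{Del}.
\end{proof}

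\subsection{Weights Increase Along Linked Pairs}\text{ }

On a slice we work with modules over the Weyl algebra $D$ of $\C^c$. Let $\m$ be the ideal of the origin and let $\mathscr B_0=D/D\m$.

\begin{define}
A stratum $Z$ of exponent $\lambda$ \emph{has weight at least $j$} if, on a slice, there is a $D$-linear map
\[
\phi:Du\to\mathscr B_0\quad\text{with}\quad\phi(u)=1\quad\text{and}\quad\phi(Du\cap W_{j-1})=0.
\]
\end{define}

Since $\mathscr B_0$ is supported at the origin, this depends only on the analytic germ of the slice polynomial. By \eqref{eq-W}, if $j\geq 0$ it implies that $N^ju\ne0$ along $Z$.

\begin{proposition}\label{prop-step}
Suppose $Z>Z'$ is a linked pair of exponent $\lambda$ and $Z$ has weight at least $j$. Then $Z'$ has weight at least $j+1$.
\end{proposition}

\begin{proof}
Take $g$ and $S$ as in Definition \ref{def-linked}, and consider the left ideal
\[
I=\{A\in D\mid Au\in W_{j-1}\text{ on }\C^c\setminus\{0\}\}.
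\]

\emph{Step 1: $I\subseteq D\m$.} By \eqref{eq-euler} we have $[E,A]u=EAu-d\,sAu$. Since $E$ and $s$ preserve $W$, the ideal $I$ is graded by the weights of the slice.

Suppose $I\not\subseteq D\m$. As $\mathscr B_0$ is simple, $I$ contains an element of $1+D\m$. Its weight zero part $A$ lies in both $I$ and $1+D\m$. Write
\[
A=a_0+\sum_i\partial_iA_i,\qquad a_0\in\C[x].
\]
The polynomial $a_0$ has weight zero and lies in $1+\m$, so $a_0=1$.

Near a point of $S$, the assumption on $Z$ gives a map $\D u\to\mathscr B_S$ that sends $u$ to $\beta$ and kills $\D u\cap W_{j-1}$. Therefore $A\beta=0$, that is,
\[
\beta=-\sum_i\partial_i(A_i\beta).
\]
This is an identity of global sections of $\mathscr B_S\otimes L$. So $\beta\,dx$ is a coboundary in the de Rham complex of $\mathscr B_S\otimes L$. The map $\eta\mapsto\beta\,dy_1\wedge\dots\wedge dy_r\wedge\eta$, with $\beta$ read in the coordinates $y$, is a canonical quasi-isomorphism from $\Omega_S^\bullet[-r]$ to the de Rham complex of $\mathscr B_S$. After tensoring with $L$ it sends $\omega_S$ to $\beta\,dx$. Thus the class of $\omega_S$ vanishes, contradicting linkedness.

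\emph{Step 2.} By Step 1 there is a map
\[
\phi:Du\to D/I\to\mathscr B_0,\qquad u\mapsto1.
\]
Let $P$ be the image of $Du\cap W_j$ in $D/I$. It is a subquotient of $\gr^W_j\Phi$, hence semisimple by Theorem \ref{thm-saito}(ii). By the definition of $I$, the module $D/I$ has no nonzero element supported at the origin. So $\mathscr B_0$ is not a submodule of $P$, and by semisimplicity it is not a quotient of $P$ either. Hence $\phi(Du\cap W_j)=0$.
\end{proof}

\subsection{The Minimal Exponent}\text{ }

\begin{proof}[Proof of Theorem \ref{thmA}]
Put $\lambda=\ta_\x$. By \eqref{eq-bound} and semicontinuity, all slices at points near $\x$ have ratio at least $\lambda$. In particular $\ell_\mu(\x)=0$ for $\mu<\lambda$. Formula \eqref{eq-mult} applies near $\x$, and $u$ is the class of $e$.

\emph{Upper bound.} We show $N^{\ell_\lambda(\x')}u=0$ at each $\x'$ near $\x$. Off $\Sigma$ we have $\Phi=0$. On $\Sigma$ we induct on $c(\x')$.

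Take any slice at $\x'$, and let $\ell'$ be the length of a longest chain of strata of exponent $\lambda$ strictly above the stratum of $\x'$. By induction $v=N^{\ell'}u$ is supported at the origin of the slice. So $Dv$ is a direct sum of copies of $\mathscr B_0$. On such a module $E$ is semisimple with eigenvalues in $-|w|-\mathbb Z_{\ge0}$, and the eigenspace for $-|w|$ is killed by $\m$.

By \eqref{eq-euler}, $(E+d\lambda)^iv=d^iN^iv$ for all $i$. Since $N$ is nilpotent and $E$ is semisimple, $Nv=0$ and $Ev=-d\lambda v$. If $v\neq0$, then $d\lambda\ge|w|$. Hence $d\lambda=|w|$ and $\m v=0$. This holds for every slice at $\x'$. So if $v\ne0$, the stratum of $\x'$ has exponent $\lambda$ and $\ell_\lambda(\x')=\ell'+1$. This completes the induction, and
\[
1\le m_\lambda(\x)\le\ell_\lambda(\x).
\]

\emph{Lower bound.} Let $Z_1>\dots>Z_k$ be a chain with $k=\ell_\lambda(\x)$, and work on a slice for $Z_1$. Its minimal exponent is $\lambda$, by \eqref{eq-bound} and semicontinuity, so $u\neq0$. Here $\ell'=0$, so $\m u=0$ by the previous paragraph. Thus $Du\simeq\mathscr B_0$.

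Since $e\in V^\lambda$, we have $F_{-1}\subseteq V^{\lambda+1}$, and so $F_{-1}\Phi=0$. By Theorem \ref{thm-saito}(ii), $N\Phi\cap F_0\Phi=0$. As $u\in F_0\Phi$, \eqref{eq-W} gives $u\notin W_{-1}$. The module $Du$ is simple, so $Du\cap W_{-1}=0$. Therefore $Z_1$ has weight at least $0$.

By Lemma \ref{lem-linked} every pair $Z_i>Z_{i+1}$ is linked. By Proposition \ref{prop-step}, $Z_k$ has weight at least $k-1$. Thus $N^{k-1}u\ne0$ along $Z_k$, and hence at $\x$. So $m_\lambda(\x)\ge k$.

The assertion about poles now follows from Proposition \ref{prop-padic}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
Fix $\lambda$ and $\x$, and take a chain $Z_1>\dots>Z_k$ with $k=\ell_\lambda(\x)>0$. Let $\x'\in Z_k$ be near $\x$. By hypothesis no stratum above $Z_k$ has a smaller exponent. Theorem \ref{thmA} then gives $\ta_{\x'}=\lambda$ and $m_\lambda(\x')=k$. Hence $m_\lambda(\x)\ge k$, and Proposition \ref{prop-padic} applies.
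\end{proof}

\begin{example}
Let $f$ be the determinant of a $4\times4$ matrix of general linear forms in $8$ variables. Away from the origin the matrix has corank at most $2$. Along the corank $2$ locus the slice is a nondegenerate quadric in four variables, which has exponent $2$. The standard grading gives a slice at the origin of ratio $8/4=2$.

If the origin had no exponent, Theorem \ref{thmA} would give $\ta_0=2$, while Lemma \ref{lem-slice}(iii) and \eqref{eq-bound} would give $\ta_0<2$. So both strata have exponent $2$. Thus $-2$ is the largest root of $\tb_{f,0}$, its multiplicity is exactly two, and Corollary \ref{corA} applies.
\end{example}

\subsection{Tame Divisors}\text{ }

Recall that $f$ is \emph{tame} if $\Omega^i(\log f)$ locally has projective dimension at most $i$ for each $i$. For tame, strongly Euler-homogeneous, Saito-holonomic $f$, the ideal $\ann_{\D[s]}f^s$ is generated by the operators
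\begin{equation}\label{eq-ann}
\xi-s\,\xi f/f,\qquad \xi\text{ a logarithmic derivation}.
\end{equation}
See \cite{Wal} and Theorem 2.29 of \cite{Bath1}. This is the only consequence of tameness that we use.

\begin{lemma}\label{lem-base}
Suppose $f$ is tame and $Z$ has exponent $\lambda$. Then $-\lambda$ is a root of $\tb_f$ along $Z$. If moreover no $-\lambda-j$ with $j\in\mathbb Z_{\geq1}$ is such a root, then $Z$ has weight at least $0$.
\end{lemma}

\begin{proof}
Take a slice $(y,z)$ at a point of $Z$, and let $\beta=[1/(y_1\cdots y_c)]\in\mathscr B_Z$. The logarithmic derivations of $f$ are generated by the $\partial_{z_i}$ and the logarithmic derivations $\xi$ of $g$. We have $\partial_{z_i}\beta=0$. By Lemma \ref{lem-slice}(ii),
\[
\xi\beta=-(\tr\xi)\beta=-\lambda(\xi g/g)\beta.
\]
Also $J\beta=0$. Let $s$ act on $\mathscr B_Z$ by $-\lambda$. Then \eqref{eq-present} and \eqref{eq-ann} give a $\D[s]$-linear map $G^0/G^1\to\mathscr B_Z$ with $e\mapsto\beta$. This proves the first claim.

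Under the second hypothesis $G^0\Phi=\Phi$, by Theorem \ref{thm-saito}(i). The composite
\[
\Phi\to\gr_G^0\Phi\to\mathscr B_Z
\]
sends $u$ to $\beta$. It kills $N\Phi$, and so it kills $W_{-1}$ by \eqref{eq-W}. Now restrict it to $\{z=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Take a chain $Z_1>\dots>Z_k$ with $k=\ell_\lambda(\x)>0$. By Lemma \ref{lem-base}, $Z_1$ has weight at least $0$. By Proposition \ref{prop-step}, $Z_k$ has weight at least $k-1$. Hence $N^{k-1}u\neq0$ at $\x$, and \eqref{eq-mult} gives $m_\lambda(\x)\ge k$. Proposition \ref{prop-padic} yields $(\mathrm{SM}_\lambda)$. The final assertion is Lemma \ref{lem-linked}.
\end{proof}

\begin{remark}
\begin{enumerate}[(a)]
\item The roots $-\lambda+j$ with $j\ge1$ enter only through \eqref{eq-mult}. If they are allowed, the proof still shows that the monodromy on the vanishing cycle sheaf has a Jordan block of size at least $\ell_\lambda(\x)$, for the eigenvalue corresponding to $\lambda$.
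\item If $f$ is reduced and free, then $b_{f,\x}$ is symmetric about $-1$, by \cite{Nar}. So its roots lie in $[-2+\operatorname{lct}_\x f,\,-\operatorname{lct}_\x f]$. The non-resonance hypothesis is then automatic for $\lambda=1$. If $\operatorname{lct}_\x f>1/2$, it is automatic for every $\lambda$ with $\ell_\lambda(\x)>0$.
\end{enumerate}
\end{remark}

We finish by showing that linkedness cannot be omitted from the weight argument.

\begin{example}\label{ex-dip}
Let $f=g+h$, where
\[
g=x^4(x^2+y^2),\qquad h=z^3(z^5+w^5).
\]
Then $\Sigma$ is the $(y,w)$-plane. The stratum $Z=\{yw\ne0\}$ has exponent $\frac14+\frac13=\frac7{12}$, and the origin has exponent $\frac26+\frac28=\frac7{12}$. Between them lies the punctured $y$-axis, of exponent $\frac14+\frac28=\frac12$. Up to a constant,
\[
\omega_Z=y^{-1/2}w^{-5/3}\,dy\wedge dw,
\]
which is exact.

The roots of $\tb_{g,0}$ and of $\tb_{h,0}$ in $[-\frac13,0)$ are $-\frac14$ and $-\frac13$. They are simple. Indeed, on the blow-up of the origin no two adjacent components have multiplicities both divisible by $3$, or both divisible by $4$. By the Thom--Sebastiani theorem of \cite{Sai94}, $\ta_0=\frac12$ and $-\frac7{12}$ is a simple root of $\tb_{f,0}$. Thus
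\[
m_{7/12}(0)=1<2=\ell_{7/12}(0).
\]
Here \eqref{eq-mult} applies, and $Z$ has weight at least $0$ because $\frac7{12}$ is the minimal exponent along $Z$. Only linkedness fails. For unlinked pairs, a proof of $(\mathrm{SM}_\lambda)$ must therefore improve on Proposition \ref{prop-padic}.
\end{example}

\end{document}
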